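\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\size}{\operatorname{size}}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\title{\bf Polar Varieties in Output-Polynomial Time and Real Equation Solving: The Hypersurface Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bank, Giusti, Heintz, Mandel and Mbakop find a point on every connected component of a smooth bounded real hypersurface of degree $d$ in $\R^n$. Their cost is polynomial in the input length and in the largest degree in a chain of polar varieties. Later algorithms of intrinsic type also depend on this chain.

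We show that the chain can be bypassed. Its largest degree can be replaced by the \emph{class} of the real components, that is, the degree of their dual hypersurfaces. The class is at most $d$ times the old parameter. There are smooth bounded hypersurfaces of degree and class $O(\sqrt n)$ for which the old parameter is $2^{\Omega(\sqrt n)}$.

We also prove that the class is, up to a factor $9n$, a lower bound for the bit size of the zero-dimensional polar variety of a random direction. Hence, for every hypersurface, this variety can be computed in time polynomial in the sizes of input and output. A variant of the method handles unbounded hypersurfaces.
\end{abstract}

\section{Introduction}

Let $f\in\Q[X_1,\dots,X_n]$ be square-free of degree $d\ge2$, given by a division-free straight-line program of length $L$, and let $V$ be its real zero set. A point on every connected component of $V$ can be found with $d^{O(n)}$ arithmetic operations \cite{BPR}. When $V$ is bounded and $\nabla f$ has no zero on $V$, Bank, Giusti, Heintz, Mandel and Mbakop \cite[Theorem 10]{src} obtain the bound $(nd\delta^*L)^{O(1)}$. Here $\delta^*$ is the largest real degree in a chain $W_0\supset\dots\supset W_{n-1}$ of polar varieties. As the journal version \cite{BGHM97} makes explicit, this bound assumes two subroutines: univariate factorization, and a test for real zeros of multivariate polynomials.

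The method has been extended to complete intersections \cite{BGHM01} and to unbounded varieties \cite{SS03,BGHP}. The best intrinsic bounds we know are essentially quadratic in the degrees of the polar varieties \cite{BGHLMS,SS16}, and they still involve the whole chain. The recent bit complexity bounds \cite{EGGSS,BGS} are expressed by B\'ezout numbers. Yet only the finite set $W_{n-1}$ appears in the output. It is natural to ask whether the rest of the chain has to be paid for.

Our main result (Theorem \ref{main}) says that it does not. Let $\kappa^*$ be the largest class of an irreducible component of the complex hypersurface that has a real point.

\emph{Under the hypotheses of \cite{src}, an arithmetical network of size $(nd\kappa^*L)^{O(1)}$ over $\Q$, using neither subroutine, finds a point on every connected component of $V$. The bit complexity is polynomial in the same parameters and in the bit length of the coefficients.}

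One always has $\kappa^*\le d\delta^*$ (Proposition \ref{compare}). For the hypersurfaces of Example \ref{tube} our algorithm runs in polynomial time, whereas $\delta^*$ is $2^{\Omega(\sqrt n)}$. Boundedness can be dropped by using a squared distance instead of a linear form, with the corresponding notion of class.

For computing the last polar variety, the class is the right parameter on every input (Theorems \ref{lower} and \ref{output}).

\emph{For any square-free $f$, with no hypothesis on its real zeros or singularities, the zero-dimensional polar variety of a random direction can be computed in time polynomial in the input size and in the bit size of the output.}

The algorithm starts from one point on each component. It expands the critical value as a power series along a line of directions, and recovers a plane section of the dual hypersurface by linear algebra. This section contains all the critical values at once.

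Several ingredients are known. Recovering a minimal polynomial from one power series root is Kaltofen's technique for factorization \cite{Kal}, and lifting from one point was used to invert bijections in \cite{SZ}. The deformation algorithms of \cite{HKPSW,Sch} lift an entire known fibre. Numerical monodromy \cite{MR} starts from one critical point, as we do, but without a complexity bound of this kind. Our stopping rule is a Wronskian test, similar to the extactic tests of \cite{CC}. The link between critical values and the dual variety is classical biduality \cite{GKZ}; see also \cite{Goe,OS}. The lower bound rests on a count of rational points from \cite{CCDN}.

The results have three limits. First, our exponents are not optimized, and when all polar degrees are comparable the quadratic algorithms are faster. Second, the real conclusion still needs $V$ to be smooth. Third, the class can be exponentially larger than the \emph{number} of critical points (Example \ref{cubic}). We do not know whether $\kappa^*$ can be superpolynomial in $n$, $d$ and $\deg W_{n-1}$ when $V$ is smooth and bounded.

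\section{Polar Varieties, Class and Algorithms}

Throughout, $n\ge2$ and $f\in\Q[X_1,\dots,X_n]$ is square-free of degree $d\ge2$. We put $W=\{f=0\}\subset\C^n$ and $V=W\cap\R^n$. A \emph{component} of $W$ is an irreducible component over $\C$. The product $x\cdot y=\sum x_jy_j$ is bilinear.

The polynomial $f$ is given by its degree and by a division-free straight-line program $\beta$ of total length $L$. A program of nonscalar length $L$ can be rewritten with total length $O((L+n)^2)$, so the choice of measure does not matter. In statements about bit complexity, the coefficients of $f$ and the constants of $\beta$ are integers of at most $\tau$ bits.

Put $B=(d+1)^{n+1}$. Call a polynomial \emph{moderate} if its degree is $B^{O(1)}$, with an absolute constant in the exponent. For a reliability parameter $k\ge1$, let $N$ be the least power of two exceeding $(2^kB)^c$, where $c$ is a sufficiently large absolute constant. Thus $\log N=O(k+n\log d)$. Random integers are independent and uniform in $\{1,\dots,N\}$. We use the following facts.

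\begin{itemize}
\item[(T1)] The closure of the image of an irreducible $n$-dimensional variety of degree $\delta$ under a polynomial map of degree at most $e$ has degree at most $\delta e^n$. A proper subvariety of affine space of degree $\delta$ lies in a hypersurface of degree at most $\delta$ \cite{Hei}.
\item[(T2)] Under a dominant morphism from an irreducible variety to an affine or projective space, the preimage of a generic linear subspace of positive dimension is irreducible of the expected dimension \cite[Th\'eor\`eme 6.3]{Jou}.
\item[(T3)] A nonzero complex polynomial of degree $E$ vanishes at a point with random integer coordinates with probability at most $E/N$ \cite{Schw}.
\item[(T4)] There is an absolute constant $c_0$ such that, for $T\ge1$, an integral curve of degree $e$ in $\mathbb P^2_\Q$ has at most $c_0e^4T^{2/e}$ rational points of height at most $T$ \cite[Theorem 2]{CCDN}. The height is the largest absolute value of coprime integer coordinates.
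\end{itemize}

Fix $\varepsilon\in\{0,1\}$. For $a\in\C^n$ put
\[
u_a(X)=a\cdot X-\tfrac{\varepsilon}{2}\,X\cdot X,\qquad
Z_a=\{x\in W:\ \nabla f(x)\ne0,\ a-\varepsilon x\in\C\,\nabla f(x)\}.
\]
So $Z_a$ is the set of critical points of $u_a$ on the regular part of $W$. For $z=(x,\lambda)\in\C^{n+1}$ put
\[
\pi(z)=\varepsilon x+\lambda\nabla f(x),\quad h(z)=u_{\pi(z)}(x),\quad
\Phi=(f,\pi),\quad J=\det\Phi',
\]
where $\Phi'$ is the Jacobian matrix of $\Phi:\C^{n+1}\to\C^{n+1}$.

For a component $C$ let $\Lambda_C=\{(x,\lambda):x\in C,\ \nabla f(x)\ne0\}$. These varieties are smooth, irreducible, $n$-dimensional and pairwise disjoint. At a point of $C\times\C$ we have $J\ne0$ exactly when the point lies in $\Lambda_C$ and $\pi|_{\Lambda_C}$ is a local isomorphism there.

\begin{definition}
A component $C$ is \emph{active} if $\pi(\Lambda_C)$ is dense in $\C^n$, or equivalently if $J$ does not vanish identically on $\Lambda_C$. In that case the closure $\mathcal H_C$ of $(\pi,h)(\Lambda_C)$ is an irreducible hypersurface of $\C^{n+1}$. Its irreducible equation $P_C(A_1,\dots,A_n,H)$ involves $H$. The \emph{class} of $C$ is $\kappa(C)=\deg P_C$. For an inactive component we put $\kappa(C)=0$.

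We write $\kappa$ for the largest class of a component, and $\kappa^*$ for the largest class of a component that has a real point.
\end{definition}

\begin{remark}
By (T1), $\sum_C\kappa(C)\le B$.

For $\varepsilon=0$, the polynomial $P_C$ is the homogeneous equation of the tangent hyperplanes $a\cdot X=H$ of $C$. So $\kappa(C)$ is the degree of the dual hypersurface, and it is invariant under linear changes of coordinates. It equals $\deg_HP_C$, which counts the critical points on $C$, unless the hyperplane at infinity belongs to the dual hypersurface.

For $\varepsilon=1$, the set $Z_a$ consists of the critical points of the squared distance from $a$. Up to a substitution, $P_C$ is then the Euclidean distance polynomial of \cite{OS}. Some such change is necessary for unbounded $V$: the hypersurface $X_1\cdots X_n=1$ has $2^{n-1}$ connected components, but its class for $\varepsilon=0$ is $n$.
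\end{remark}

Below, $\partial_j$ denotes $\partial/\partial X_j$ on polynomials in $X$, and $\partial/\partial A_j$ on polynomials in $A,H$.

\begin{proposition}\label{fibre}
For every active $C$ and $1\le j\le n$,
\begin{equation}\label{bidual}
\partial_jP_C(\pi,h)+x_j\,\partial_HP_C(\pi,h)=0\quad\text{on }\Lambda_C .
\end{equation}
Let $P$ be the product of all the $P_C$. There is a nonzero moderate polynomial $\rho(A)$ such that the following hold whenever $\rho(b)\ne0$.
\begin{itemize}
\item[(i)] $Z_b$ meets no inactive component.
\item[(ii)] $P(b,H)$ is square-free of degree $\deg_HP$.
\item[(iii)] For active $C$, the function $u_b$ maps $Z_b\cap C$ bijectively onto the roots of $P_C(b,H)$. The inverse is given by $x_j=-\partial_jP_C/\partial_HP_C$.
\end{itemize}
\end{proposition}

\begin{proof}
On $\Lambda_C$ we have
\[
dh=x\cdot d\pi+(\pi-\varepsilon x)\cdot dx=x\cdot d\pi+\lambda\,df=x\cdot d\pi .
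\]
Differentiate $P_C(\pi,h)=0$. The forms $d\pi_j$ are independent on a dense open set, so \eqref{bidual} follows.

Hence the rational map $\xi_C=-(\partial_jP_C/\partial_HP_C)_j$ on $\mathcal H_C$ recovers $x$ and has dense image in $C$. Distinct active components therefore have distinct $\mathcal H_C$. So $P$ is square-free and $\Res_H(P,\partial_HP)\ne0$. The relations
\begin{equation}\label{closed}
\xi_C\in C,\qquad (A-\varepsilon\xi_C)\wedge\nabla f(\xi_C)=0,\qquad u_A(\xi_C)=H
\end{equation}
hold on a dense subset of $\mathcal H_C$, hence at all its points with $\partial_HP_C\ne0$.

Choose $j$ such that $\partial_jf$ does not vanish identically on $C$. The polynomial $Q_C=(\partial_HP_C)^{d-1}(\partial_jf)(\xi_C)$ is not divisible by $P_C$, so $\Res_H(P_C,Q_C)\ne0$. For each inactive $C$, (T1) gives a nonzero polynomial of degree at most $B$ vanishing on $\pi(\Lambda_C)$. Let $\rho$ be the product of these polynomials and of all the resultants above.

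Suppose $\rho(b)\neq0$. Then (i) and (ii) are immediate. If $\eta$ is a root of $P_C(b,H)$, it is simple and $Q_C(b,\eta)\ne0$. By \eqref{closed}, the point $x=\xi_C(b,\eta)$ lies in $Z_b\cap C$ and has $u_b(x)=\eta$. Conversely, if $x\in Z_b\cap C$, then $u_b(x)$ is a root, and \eqref{bidual} gives $x=\xi_C(b,u_b(x))$.
\end{proof}

\begin{definition}
For $D\in\{1,2,\dots,\infty\}$ let $P^{(D)}$ be the product of the $P_C$ with $1\le\kappa(C)\le D$. Let $Z_b^{(D)}$ be the part of $Z_b$ on these components. This family of components is Galois stable, so we may take $P^{(D)}\in\Q[A,H]$.

Let $b\in\Z^n$ satisfy $\rho(b)\ne0$. The \emph{parametrization} of $Z_b^{(D)}$ consists of the monic multiple $q$ of $P^{(D)}(b,H)$ and the polynomials $p_1,\dots,p_n\in\Q[H]$ of degree less than $\deg q$ such that $x_j=p_j(u_b(x))$ on $Z_b^{(D)}$.
\end{definition}

We now compare the class with the parameter of \cite{src}. There $W_i$ is the closure of
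\[
\{x:\ f=\partial_1f=\dots=\partial_if=0,\ \nabla f\cdot\nabla f\ne0\}.
\]
Its real part $W_i^*$ is the union of the $\Q$-irreducible components that contain a smooth real point. One puts $\delta_i^*=\deg W_i^*$ and $\delta^*=\max_i\delta_i^*$. We write $W_i(C)$ for the closure of the set of regular points of $W$ on $C$ at which $\partial_1f=\dots=\partial_if=0$.

\begin{proposition}\label{compare}
Let $C$ be active and let $a,v\in\C^n$ be generic.
\begin{itemize}
\item[(i)] The polynomial $P_C(a+tv,H)\in\C[t,H]$ is irreducible of degree $\kappa(C)$.
\item[(ii)] The closure $\Gamma$ of $\bigcup_tZ_{a+tv}\cap C$ is an irreducible curve, and $\kappa(C)\le(d+\varepsilon)\deg\Gamma$.
\end{itemize}
Suppose further that $\varepsilon=0$, that $V$ is non-empty and bounded, that $\nabla f\ne0$ on $V$, and that the coordinates are generic.
\begin{itemize}
\item[(iii)] If a component $C$ has a real point, then it is active and $W_i(C)\subset W_i^*$ for $0\le i\le n-2$. Moreover $\kappa^*\le d\,\delta^*_{n-2}\le d\,\delta^*$.
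\end{itemize}
\end{proposition}

\begin{proof}
(i) By (T2), applied to $\mathcal H_C\to\C^n$, the zero set of $P_C(a+tv,H)$ is irreducible. The polynomial is square-free in $H$ because $\rho(a)\ne0$, so it is irreducible. The top homogeneous part of $P_C$ does not vanish at $(tv,H)$ for generic $v$, so the degree is preserved.

(ii) By (T2), $\Lambda_C\cap\pi^{-1}(a+\C v)$ is an irreducible curve. On it we have
\[
t\;v\wedge\nabla f=(\varepsilon x-a)\wedge\nabla f .
\]
We may write $a=\pi(z)$ with $(z,v)$ generic in $\Lambda_C\times\C^n$, so $v\wedge\nabla f$ is not identically zero on this curve. Thus $t=\nu(x)/\mu(x)$ with $\deg\mu\le d-1$ and $\deg\nu\le d-1+\varepsilon$. It follows that $\Gamma$ is an irreducible curve and that $(t,h)$ is a dominant rational map from $\Gamma$ to the plane curve in (i).

A generic line $H=\alpha_0+\alpha_1t$ meets the plane curve in $\kappa(C)$ points. They come from distinct points of $\Gamma$ on the hypersurface
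\[
\mu(X)\,(u_a(X)-\alpha_0)+\nu(X)\,(v\cdot X-\alpha_1)=0 .
\]
This hypersurface has degree at most $d+\varepsilon$ and does not contain $\Gamma$. B\'ezout's inequality gives the bound.

(iii) Each point of $V$ lies on just one component, so $C\cap\R^n$ is open and closed in $V$. Every real linear form attains a maximum on it. Hence $C$ is active and its Gauss map to $\mathbb P^{n-1}$ is dominant. By (T2), $W_i(C)$ is irreducible of dimension $n-1-i$. It contains a maximizer of $X_n$ on $C\cap\R^n$. This real point is smooth on $W_i$ by generic transversality \cite[Proposition 3]{BGHM97}. Hence $W_i(C)\subset W_i^*$. Finally, $W_{n-2}(C)$ is the curve $\Gamma$ of (ii), with $a$ and $v$ the last two basis vectors.
\end{proof}

For $\varepsilon=1$, the curve $\Gamma$ is part of the one-dimensional dual polar variety used in \cite{BGHP}. So (ii) also compares the class with the parameter of that paper.

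\begin{example}\label{tube}
Let $\varepsilon=0$, $r\ge3$ and $n=r(r+1)/2$. Identify $\R^n$ with the symmetric $r\times r$ matrices, with $|X|^2=\operatorname{tr}X^2$. Put $\sigma=1/(2r)$ and
\[
f(X)=\det\bigl((|X|^2+1-\sigma^2)I-2X\bigr).
\]
We claim that $f$ satisfies the hypotheses of \cite{src} and that
\[
d=2r,\qquad \kappa\le2r,\qquad \delta^*\ge2^r .
\]
After clearing denominators, $L$ and $\tau$ are polynomial in $r$ \cite{Ber}.

\emph{The hypotheses.} If a real $X$ has orthonormal eigenvectors $v_j$, then
\[
f(X)=\prod_j\bigl(|X-v_jv_j^T|^2-\sigma^2\bigr).
\]
If $|X-v_jv_j^T|\le\sigma$, the eigenvalue of $v_j$ is at least $1-\sigma$ and the others are at most $\sigma$. So it is the largest eigenvalue and it is simple. On $V$ exactly one factor therefore vanishes, and its gradient $2(X-v_jv_j^T)$ is nonzero. Thus $V$ is the smooth boundary of the closed tube $\mathcal T$ of radius $\sigma$ around the Veronese variety $\{vv^T:|v|=1\}$.

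On diagonal matrices, $f$ is the product of the $r$ distinct irreducible quadrics $|X-E_j|^2-\sigma^2$, where the $E_j$ are the diagonal matrix units. This restriction has the full degree $2r$, so $f$ is square-free.

\emph{The class.} Let $A$ be a generic complex symmetric matrix, with eigenvalues $\alpha_j$, and let $X$ be a critical point of $\operatorname{tr}(AX)$. Since $f$ is orthogonally invariant, $X$ commutes with $\nabla f(X)$, hence with $A$. After a complex orthogonal conjugation both $A$ and $X$ are diagonal. Then $X$ lies on exactly one of the quadrics, and $X-E_j$ is proportional to $A$. The critical value $H$ therefore satisfies $(H-\alpha_j)^2=\sigma^2|A|^2$. So each $P_C$ divides $\det((HI-A)^2-\sigma^2|A|^2I)$, which has degree $2r$.

\emph{The polar degrees.} Let $E$ be an affine subspace of codimension $r$ sufficiently close to $\{X_{11}=\dots=X_{rr}=1/r\}$. For $X\in\mathcal T\cap E$, the top unit eigenvector $v$ satisfies $v_j^2\ge X_{jj}-\sigma>0$. The signs of its entries, up to a common sign, split $\mathcal T\cap E$ into $2^{r-1}$ compact pieces. Each piece has interior points in $E$, near $vv^T$ with $v=(\pm1,\dots,\pm1)/\sqrt r$.

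Put $i=n-r-1$. Choose generic coordinates and $E$ so that $E$ is a generic fibre of the last $r$ coordinates. On each piece, $X_{i+1}$ has a maximum and a minimum. This gives $2^r$ points of $V\cap E$ at which $\partial_1f=\dots=\partial_if=0$. They lie on the $r$-dimensional varieties $W_i(C)$, where $C$ has a real point, and these varieties meet $E$ in a finite set. So their degrees add up to at least $2^r$. These degrees are the same for all generic coordinates, and Proposition \ref{compare}(iii) gives $\delta_i^*\ge2^r$.
\end{example}

Next we show that the class can be read off the bit size of the output. The \emph{size} of a fraction $y/w$ in lowest terms is $1+\log_2\max(|y|,|w|)$. The size of $q\in\Q[H]$ is the sum of the sizes of its $1+\deg q$ coefficients.

\begin{theorem}\label{lower}
Fix $D$ and choose $b\in\{1,\dots,N\}^n$ at random. With probability at least $1-2^{-k}$, we have $\rho(b)\ne0$ and the polynomial $q$ in the parametrization of $Z_b^{(D)}$ satisfies
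\[
\size(q)\ \ge\ \frac{\deg P^{(D)}}{9n}.
\]
\end{theorem}

\begin{proof}
Write $P^{(D)}=\sum_{i=0}^{\delta}c_i(A)H^i$ with $c_\delta\ne0$. The $c_i$ have no common factor, because every irreducible factor of $P^{(D)}$ involves $H$. For $i<\delta$ write $c_i/c_\delta=\nu_i/\mu_i$ in lowest terms. Let $s_i$ be the largest degree of $\nu_i$ or $\mu_i$ in a single variable, with $s_i=0$ if $c_i=0$.

Up to a scalar, $c_\delta$ is the least common multiple of the $\mu_i$. So $c_i=\nu_i\,(c_\delta/\mu_i)$ divides $\nu_i\prod_{l\ne i}\mu_l$ when $c_i\neq0$. This gives
\begin{equation}\label{degsum}
\deg P^{(D)}\le\delta+n\sum_{i<\delta}s_i .
\end{equation}
The coefficients of $q$ are $1$ and the numbers $\nu_i(b)/\mu_i(b)$. We show that, with the stated probability, the $i$-th of these has size at least $s_i/8$ for every $i$. Since also $\size(q)\ge\delta$, the theorem then follows from \eqref{degsum}.

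Only the case $s=s_i\ge8$ needs an argument. Say the degree $s$ is attained in $A_1$, and specialize $A_2,\dots,A_n$ to $b_2,\dots,b_n$. Unless a nonzero moderate polynomial vanishes at this point, we obtain coprime polynomials $\nu(T),\mu(T)$ whose larger degree is $s$. That moderate polynomial is the product of the leading coefficients and the resultant with respect to $A_1$.

The plane curve $\mu(T)Y=\nu(T)$ is integral, of degree $s$ or $s+1$. Suppose that $\nu(b_1)/\mu(b_1)=y/w$ with $|y|,|w|\le N^{s/4}$. Then $(w:wb_1:y)$ is a rational point of this curve of height at most $N^{1+s/4}$. By (T4), the number of such $b_1$ is at most
\[
c_0(s+1)^4N^{2/s+1/2}\le c_0(B+1)^4N^{3/4}.
\]
For all other $b_1$ with $\rho(b)\ne0$, the size is at least $(s/4)\log_2N\ge s/8$. There are at most $B$ indices $i$. By (T3), the total failure probability is at most $B^{O(1)}N^{-1/4}\le2^{-k}$.
\end{proof}

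\begin{example}\label{cubic}
Let $\varepsilon=0$ and $r\ge2$. Consider the smooth cubic
\[
f=U-\sum_{i=1}^rY_i\,(X_i-X_{i-1}^2),\qquad X_0:=0,
\]
in $n=2r+1$ variables. If the $U$-entry of $a$ is $1$, the critical equations give $\lambda=1$ and $x_i=x_{i-1}^2-a_{Y_i}$. A triangular linear system then determines the $y_i$. So $Z_a$ is a single point, and $x_r$ has degree $2^{r-1}$ in $a_{Y_1}$.

Here $P=c_1(A)H+c_0(A)$. By \eqref{bidual}, $x_r$ is a quotient of polynomials in $a$ of degree at most $2\kappa$. Hence $\kappa\ge2^{r-2}$. By Theorem \ref{lower}, this one-point polar variety has exponential bit size for most $b$.
\end{example}

We turn to the algorithm. Let $C$ be active, and put
\[
\Omega_C=\{(z,v)\in\Lambda_C\times\C^n:\ J(z)\ne0\}.
\]
This is an irreducible variety. For $(z,v)\in\Omega_C$ there is a unique analytic germ $z(t)=(x(t),\lambda(t))$ with
\[
z(0)=z,\qquad \Phi(z(t))=(0,\pi(z)+tv).
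\]
Put $\eta(t)=h(z(t))$ and $M_e=\binom{e+2}{2}$, and define
\[
\mathcal K_e(z,v)=\{R\in\C[t,H]:\ \deg R\le e,\ R(t,\eta(t))\equiv0\bmod t^{M_e}\}.
\]
This space is the kernel of a square matrix $\mathcal M_e(z,v)$ of order $M_e$. Its columns are the truncated series $t^i\eta^j$ with $i+j\le e$.

Let $\mathcal X$ be the polynomial vector field in $z$ with coefficient vector $\operatorname{adj}(\Phi')\,(0,v)^T$. The curve $z(t)$ is an integral curve of $\mathcal X/J$. By induction, for every polynomial $g$,
\begin{equation}\label{taylor}
\frac{d^l}{dt^l}\,g(z(t))\Big|_{t=0}=\frac{g_l(z,v)}{J(z)^{2l}},\qquad
g_0=g,\quad g_{l+1}=J\,\mathcal Xg_l-2l\,g_l\,\mathcal XJ .
\end{equation}
In particular, $\deg g_l\le\deg g+2l(n+1)d$.

\begin{lemma}\label{wronski}
Let $C$ be active. Then $\mathcal K_{\kappa(C)}\ne0$ at every point of $\Omega_C$. Moreover, there is a moderate polynomial $G_C(z,v)$, divisible by $J$ and not identically zero on $\Omega_C$, with the following property. At each point of $\Omega_C$ where $G_C\ne0$,
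\[
\mathcal K_e=0\ \text{ for } e<\kappa(C),\qquad \dim\mathcal K_{\kappa(C)}=1 .
\]
\end{lemma}

\begin{proof}
For generic $(z,v)\in\Omega_C$, the polynomial $R_0=P_C(\pi(z)+tv,H)$ is irreducible of degree $\kappa(C)$, by Proposition \ref{compare}(i). It satisfies $R_0(t,\eta(t))=0$. Hence $\det\mathcal M_{\kappa(C)}$ vanishes on a dense subset of $\Omega_C$, and so on all of it.

Fix such a generic $(z,v)$. The polynomials that vanish on $(t,\eta(t))$ are exactly the multiples of $R_0$. So the space of germs $R(t,\eta(t))$ with $\deg R\le e$ has dimension
\[
m_e=M_e\ \text{ for } e<\kappa(C),\qquad m_e=M_e-1\ \text{ for } e=\kappa(C).
\]
The Wronskian of a basis of this space is not identically zero. Choose a small $t_1$ at which it does not vanish. Then no nonzero element of the space vanishes to order $m_e$ at $t_1$.

The substitution $t\mapsto t+t_1$ preserves the polynomials of degree at most $e$, and the germ attached to $(z(t_1),v)$ is $z(t_1+t)$. Thus $\mathcal M_e(z(t_1),v)$ has rank $m_e$. So for each $e\le\kappa(C)$, some minor of $\mathcal M_e$ of order $m_e$ is not identically zero on $\Omega_C$.

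By \eqref{taylor} with $g=h^j$, the entries of $J^{2M_e}\mathcal M_e$ are given by moderate polynomials. Let $G_C$ be $J$ times the product of the chosen minors of these matrices.
\end{proof}

\begin{lemma}\label{algo}
There is a probabilistic algorithm with input $\beta,d,k$ and $D\in\{1,2,\dots,\infty\}$ that behaves as follows. It draws $b\in\{1,\dots,N\}^n$ and $2n+1$ further random integers. With probability at least $1-2^{-k}$, we have $\rho(b)\ne0$ and the algorithm returns the parametrization of $Z_b^{(D)}$.

Put $\bar D=1+\min(D,\kappa)$. For all random choices, the algorithm can be run
\begin{itemize}
\item[(i)] with $(nd\bar DL)^{O(1)}$ arithmetic operations and zero tests in $\Q$;
\item[(ii)] with $(nd\bar DL\tau k)^{O(1)}$ bit operations.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The algorithm.} Draw $b,y,w\in\{1,\dots,N\}^n$ and $\lambda_0\in\{1,\dots,N\}$. Compute $F(S)=f(y+Sw)$, and report failure unless $F$ is square-free of degree $d$. Perform Steps 1--3 for each root $\theta$ of $F$, over the field $\Q(\theta)$.

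\begin{enumerate}
\item Put $z_0=(y+\theta w,\lambda_0)$. Discard $\theta$ if $J(z_0)=0$. Otherwise put $v=b-\pi(z_0)$, and let $x(t),\eta(t)$ be the series attached to $(z_0,v)$.
\item Try $e=1,2,\dots$ until $\mathcal K_e(z_0,v)\ne0$, discarding $\theta$ if $e$ exceeds $D$. Choose a nonzero $R\in\mathcal K_e(z_0,v)$.
\item For $1\le j\le n$, find the polynomial $R_j$ of degree at most $e-1$ with
\[
R_j(t,\eta(t))\equiv x_j(t)\,\partial_HR(t,\eta(t))\pmod{t^{M_{e-1}}}.
\]
It exists and is unique because $\mathcal K_{e-1}=0$. Put
\[
r_\theta=R(1,H),\qquad r_{\theta,0}=\partial_Hr_\theta,\qquad r_{\theta,j}=R_j(1,H).
\]
\item For $0\le j\le n$ compute $\Sigma_j=\sum_\theta r_{\theta,j}/r_\theta\in\Q(H)$, summing over the roots that were not discarded. Return the monic denominator $q$ of $\Sigma_0$, and
\[
p_j=(q\Sigma_j)(q\Sigma_0)^{-1}\bmod q\qquad(1\le j\le n).
\]
Report failure if these expressions are undefined.
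\end{enumerate}

\emph{Correctness.} Call the random choice good if
\begin{itemize}
\item $\rho(b)\ne0$;
\item $F$ is square-free of degree $d$;
\item $G_C(z_0,b-\pi(z_0))\ne0$ whenever $y+\theta w$ lies on an active component $C$.
\end{itemize}
The second condition is the non-vanishing of a resultant of $F$ and $F'$, which is a nonzero polynomial in $y,w$ because $f$ is square-free. For the third, let $f_C$ be the equation of $C$, put $z_S=(y+Sw,\lambda_0)$, and consider
\[
\Res_S\bigl(f_C(y+Sw),\ G_C(z_S,b-\pi(z_S))\bigr).
\]
This is a moderate polynomial in $y,w,\lambda_0,b$, and we claim it is nonzero. The map $(z,b)\mapsto(z,b-\pi(z))$ is an automorphism of $\Lambda_C\times\C^n$. So for suitable $\lambda_0,b$, the function $G_C$ cuts out a proper closed subset of $C$. A generic line avoids this subset, which proves the claim. By (T3), the choice is good with probability at least $1-2^{-k}$.

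Assume the choice is good. Each component $C$ carries $\deg C$ of the roots. Those on inactive components are discarded in Step 1. By Lemma \ref{wronski}, those on an active $C$ survive exactly when $\kappa(C)\le D$, and then $e=\kappa(C)$.

Put $a(t)=\pi(z_0)+tv$, so that $a(1)=b$. The polynomial $P_C(a(t),H)$ is nonzero by Proposition \ref{fibre}(ii), and it lies in the one-dimensional space $\mathcal K_e$. Hence $R=\gamma P_C(a(t),H)$ for some $\gamma\ne0$. By \eqref{bidual} and uniqueness,
\[
R_j=-\gamma\,(\partial_jP_C)(a(t),H).
\]
Now set $t=1$ and apply Proposition \ref{fibre}. The $\Sigma_j$ have at most simple poles, located at the distinct numbers $u_b(x)$ with $x\in Z_b^{(D)}$. If $x\in C$, the residue of $\Sigma_0$ there is $\deg C$ and that of $\Sigma_j$ is $x_j\deg C$. So Step 4 returns the parametrization.

\emph{Arithmetic cost.} For any random choice, a root that passes Step 1 lies on an active component. By the first assertion of Lemma \ref{wronski}, Step 2 then ends with $e\le\bar D$. Only $O(\bar D^2)$ terms of the series are needed.

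The entries of $\Phi$ and $\Phi'$ have straight-line programs of length $(nL)^{O(1)}$, obtained by differentiating $\beta$. Write $z(t)=\sum z_lt^l$. Then $z_l$ is $-\Phi'(z_0)^{-1}$ times the coefficient of $t^l$ in
\begin{equation}\label{newton}
\Phi(z_0+\dots+z_{l-1}t^{l-1})-(0,a(t)).
\end{equation}
The rest of Steps 1--3 is linear algebra with matrices of order $O(\bar D^2)$.

No factorization is needed. We compute in $\Q[S]/(F)$. Whenever a zero test has different answers at different roots, we split the modulus by a greatest common divisor and continue with both factors \cite{DDD}. At most $d$ branches arise. On a branch with monic modulus $F_i$, the sum in Step 4 is the quotient of the coefficients of $Y^1$ and $Y^0$ in
\[
\prod_{F_i(\theta)=0}(r_\theta+Yr_{\theta,j}).
\]
This product is a resultant with respect to $S$. This proves (i).

\emph{Bit cost.} Here we factor $F$ in polynomial time \cite{LLL} and work in the resulting number fields, each of degree at most $d$. Two points need attention.

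First, the coefficients $z_l$ are small. Apply \eqref{taylor} with $g$ a coordinate. The $g_l$ have integer coefficients. Each step of the recursion increases the logarithm of the sum of their absolute values by at most $(nd\tau)^{O(1)}+O(\log(l+1))$. Hence
\[
z_l=g_l(z_0,v)\big/\bigl(l!\,J(z_0)^{2l}\bigr)
\]
has bit size $(nd\tau kl)^{O(1)}$ in the power basis of $\Q(\theta)$. The polynomials $g_l$ serve only for this estimate and are never computed.

Second, large intermediate values in $\beta$ do no harm. Each entry $g$ of $\Phi$ or $\Phi'$ has degree at most $d$ and integer coefficients of polynomial bit length. Its value at an integer point is obtained by running its program modulo a power of two larger than twice the a priori bound for that value. To substitute a vector $\psi(S,t)/m$, where $\psi$ has integer coefficients, interpolate $g(Y\psi(S,t))$ from integer points and put $Y=1/m$. So \eqref{newton}, $\Phi'(z_0)$ and $F$ are computed in polynomial time.

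What remains is linear algebra, resultants and greatest common divisors on data of polynomial size. This proves (ii).
\end{proof}

\begin{theorem}\label{output}
Let $f$ be any square-free polynomial as above, and let $\varepsilon\in\{0,1\}$. With probability at least $1-2^{1-k}$, the algorithm with $D=\infty$ computes the parametrization $q,p_1,\dots,p_n$ of $Z_b$ using
\[
\bigl(ndL\tau k\cdot\size(q)\bigr)^{O(1)}
\]
bit operations. No degree or size bound for the output has to be known in advance.
\end{theorem}

\begin{proof}
By Theorem \ref{lower}, $\kappa\le\deg P^{(\infty)}\le9n\size(q)$ with probability at least $1-2^{-k}$. Apply Lemma \ref{algo}(ii).
\end{proof}

The choice of $u_b$ as primitive element is immaterial here. From any univariate parametrization of $Z_b$ one obtains $q$ in polynomial time, as the characteristic polynomial of multiplication by $u_b$. So no algorithm that writes down such a parametrization for random $b$ can be more than polynomially faster than ours, on any input.

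\begin{remark}
The final theorem depends only on the components with real points, but a bound $D\ge\kappa^*$ is built into its network, just as $\delta^*$ is in \cite{src}. Without such a bound, the runs $D=1,2,4,\dots$ still produce all the sample points in time polynomial in $\kappa^*$. However, no algorithm can also be guaranteed to \emph{halt} with a correct answer in that time, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

To see this, take $w\in\Z^n$ and put
\[
g=\sum_j(X_j^2-1)^2+(w\cdot X)^2,\qquad \gamma=\Bigl(1+\sum_j|w_j|\Bigr)^{-2}.
\]
If $g(x)<\gamma$ at a real point, then a sign vector $s$ of $x$ has $|x_j-s_j|<\sqrt\gamma$ for all $j$. Hence $|w\cdot s|<1$, and so $w\cdot s=0$. For $0<\gamma'<\gamma$, the equation $g=\gamma'$ thus has a real solution exactly when the instance $w$ of \textsc{Partition} is solvable.

By B\'ezout's inequality, $g$ has at most $3^n$ critical values. A random $\gamma'$ with polynomially many bits avoids them with high probability. Then $f=(g-\gamma')(X\cdot X-4n)$ is square-free, and its real zero set is non-empty, smooth and bounded. If the instance is unsolvable, $V$ is a sphere and $\kappa^*=2$ for $\varepsilon=0$. If it is solvable, every correct output contains a real point off the sphere. Running the algorithm for the time allowed when $\kappa^*=2$ would therefore decide \textsc{Partition}.
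\end{remark}

\begin{theorem}\label{main}
Suppose that $V$ is non-empty and that $\nabla f$ has no zero on $V$. Let $\varepsilon=0$ with $V$ bounded, or let $\varepsilon=1$ with $V$ bounded or not. Let $D\ge\kappa^*$ be an integer.

Then there is an arithmetical network of size $(ndDL)^{O(1)}$, with parameters in $\Q$, that computes from $\beta$ a function $u_b$ and polynomials $q,p_1,\dots,p_n\in\Q[H]$ with these properties.
\begin{enumerate}
\item Every connected component of $V$ contains a point $(p_1(\eta),\dots,p_n(\eta))$ with $\eta$ a real root of $q$. Every real root of $q$ gives a point of $V$.
\item $\deg p_j<\deg q\le dD$ for all $j$.
\end{enumerate}
The parameters can be drawn at random with error probability at most $2^{-k}$. The computation then takes $(ndDL\tau k)^{O(1)}$ bit operations.

For $\varepsilon=0$ one may take $D=\kappa^*\le d\delta^*$. In that case one univariate factorization, which fits within the same bit bound, reduces the output to a parametrization of $W_{n-1}^*$ for the direction $b$, so that $\deg q=\delta_{n-1}^*$.
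\end{theorem}

\begin{proof}
Run the algorithm of Lemma \ref{algo} with the bound $D$. Fixing a good random choice turns it into a network of the stated size.

Let $K$ be a connected component of $V$. The function $u_b$ attains a maximum on $K$. For $\varepsilon=0$ this holds because $K$ is compact. For $\varepsilon=1$ it holds because $K$ is closed and $u_b$ tends to $-\infty$ at infinity. Since $\nabla f\ne0$ on $V$, a maximizer $x$ belongs to $Z_b$.

The component $C$ through $x$ is active by Proposition \ref{fibre}(i). It has a real point, so $\kappa(C)\le\kappa^*\le D$. Thus $x\in Z_b^{(D)}$, and $\eta=u_b(x)$ is a real root of $q$ with $x=(p_1(\eta),\dots,p_n(\eta))$. Conversely, a real root gives a real point of $W$, because the $p_j$ have rational coefficients. This proves the first property. The second holds because $W$ has at most $d$ components.

Now let $\varepsilon=0$. The inequality $\kappa^*\le d\delta^*$ is Proposition \ref{compare}(iii). In coordinates whose last member is $b\cdot X$, we have $W_{n-1}=Z_b$. All real points of $Z_b$ lie in the Galois stable set $Z_b^{(D)}$, and they correspond to the real roots of $q$. Factor $q$ over $\Q$, keep the irreducible factors that have a real root (by Sturm's theorem), and reduce the $p_j$ modulo their product. The result parametrizes the union of the $\Q$-irreducible components of $W_{n-1}$ that contain a real point, which is $W_{n-1}^*$.
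\end{proof}

\end{document}
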